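\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Sharp Error Estimates for the Mean Value Approximation of Monge-Amp\`ere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Monge-Amp\`ere equation $\det D^2u=f$ has an asymptotic mean value formula, in which
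one minimizes the average of $u$ over ellipsoids of volume $|B_\eps|$. We show that
dropping the remainder from this formula changes the solution of the Dirichlet problem by
at most $C\eps^2\log(1/\eps)$. The constant depends only on the dimension, the diameter of
the domain and the smoothness of $f^{1/n}$. The convex domain and the boundary data are
arbitrary, $f$ may vanish, and the solution may be singular. The logarithm cannot be
removed. The estimate also holds on point clouds. It yields a monotone scheme on $N$ random
nodes whose uniform error is $N^{-2/n}$, up to logarithms, for all such problems at once.
This exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A harmonic function equals its average on every ball. For the Poisson equation
$\Delta u=f$ the identity becomes asymptotic,
\[
u(x)=\fint_{B_\eps(x)}u(y)\,dy-\frac{\eps^2}{2(n+2)}f(x)+o(\eps^2).
\]
If $f$ is smooth, then so is $u$, and the remainder is $O(\eps^4)$. For this reason the
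formula without its remainder, which describes a random walk, is a second order
approximation of the equation.

Nonlinear formulas of this type are the dynamic programming principles of stochastic games.
The model cases are the infinity Laplacian \cite{PSSW} and the $p$-Laplacian \cite{MPR}.
Convergence of the corresponding approximations is well understood \cite{BS,dTMP,dTRR}.
Their accuracy is a harder question, because solutions are no longer smooth. For instance,
the remainder for a $p$-harmonic function need not even be $o(\eps^2)$, see \cite{ACP}.

This paper concerns the Dirichlet problem
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is open and convex, scaled so that
$\diam\Omega\le1$. The function $f\ge0$ is bounded and continuous, and
$u\in C(\overline\Omega)$ is the convex solution in the sense of Aleksandrov. It exists
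exactly when $g$ is the trace of a continuous convex function \cite{Har}. We write
\[
F=f^{1/n},\qquad c_n=\frac{n}{2(n+2)},\qquad E_\eps(A,x)=x+AB_\eps(0),
\]
where $A$ is always symmetric and positive definite with $\det A=1$. We call $E_\eps(A,x)$
an ellipsoid of \emph{radius} $\eps$. Blanc, Charro, Manfredi and Rossi \cite{BCMR} proved
that the equation in \eqref{MA} is equivalent to the validity, in the viscosity sense, of
\begin{equation}\label{AMV}
u(x)=\inf_{A\le\phi I}\fint_{E_\eps(A,x)}u(y)\,dy-c_nF(x)\eps^2+o(\eps^2).
\end{equation}
Here either $\phi=\phi(\eps)$ satisfies $\phi\to\infty$ and $\eps\phi\to0$, or
$\phi=\infty$ and all ellipsoids contained in $\Omega$ compete.

We determine how accurate \eqref{AMV} is as an approximation of \eqref{MA}. Taylor's formula
does not answer this. Even for $f\equiv1$, the solution may have no better modulus of
continuity than $g$, and its gradient may blow up along $\partial\Omega$. For $n\ge3$ it
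may fail to be differentiable at interior points \cite{Caf93}. Zeros of $f$ cause further
singularities.

The same difficulty appears for the monotone numerical methods for \eqref{MA}, such as
\cite{OP,FO,BCM,FJ,Fro}. The error bounds known to us are of two kinds. Those of
\cite{NNZ,NZ} assume regularity, or piecewise regularity, of $u$. Those from the theory of
degenerate Bellman equations \cite{DK,Kry} need Lipschitz data and are at most of first
order. See \cite{NSZ} for a survey. We show that second order accuracy holds, up to a
logarithm, with no assumption on $u$.

Fix $0<\eps\le1/2$ and $1\le\phi\le\infty$. Let $u_\eps$ be the largest convex function
$v:\overline\Omega\to\R$ such that $v\le g$ on $\partial\Omega$ and
\begin{equation}\label{DPP}
v(x)\le\fint_{E_\eps(A,x)}v(y)\,dy-c_nF(x)\eps^2
\qquad\text{whenever }E_\eps(A,x)\subset\Omega\text{ and }A\le\phi I .
\end{equation}
This is the Perron solution, among convex functions, of \eqref{AMV} without its remainder.
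It satisfies that equation wherever it is strictly convex, see Remark~\ref{rem.exposed}.

In all our statements $s\in(0,3)$ is not an integer, and $F$ is the restriction of a
non-negative function in the H\"older space $C^s(\R^n)$. We set
\[
e_s(\eps)=\begin{cases}\eps^s&\text{if }s<2,\\
\eps^2\log(1/\eps)&\text{if }s>2.\end{cases}
\]

\begin{theorem}\label{thm.main}
There is a constant $C$, depending only on $n$ and $s$, such that
\begin{equation}\label{est}
\sup_{\overline\Omega}|u_\eps-u|\le C\,\|F\|_{C^s(\R^n)}\big(e_s(\eps)+\phi^{-2}\big).
\end{equation}
\end{theorem}

The constant does not depend on $g$, on the shape of $\Omega$, or on a lower bound for $f$.
The choice $\phi=\eps^{-1}(\log(1/\eps))^{-1/2}$ is allowed in \eqref{AMV}, and it already
gives the full rate. That rate is exact.

\begin{theorem}\label{thm.log}
In every dimension $n\ge2$ there are a convex domain $\Omega$, Lipschitz data $g$, a point
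$x_0\in\Omega$ and $c>0$ such that, for $f\equiv1$, every $\phi$ and all small $\eps$,
\[
u_\eps(x_0)-u(x_0)\ge c\,\eps^2\log(1/\eps).
\]
\end{theorem}

Our proof uses the averages in \eqref{DPP} only through their moments of order at most
three. It therefore applies to discrete problems. A \emph{rule} on an ellipsoid $E$ is a
probability measure $\mu$ on $E$ such that $\int q\,d\mu=\fint_Eq$ for every polynomial $q$
of degree at most three.

Let $P\subset\Omega$ be a finite set of nodes. For $x\in P$, let $\mathcal R_x$ be the set
of rules concentrated on $P$ for the ellipsoids $E_\eps(A,x)\subset\Omega$. Let
$\mathcal C_x$ be the set of finitely supported probability measures on
$(P\cup\partial\Omega)\setminus\{x\}$ with barycenter $x$. The discrete problem is
\begin{equation}\label{discrete}
v(x)=\min\Big\{\inf_{\mu\in\mathcal R_x}\int v\,d\mu-c_nF(x)\eps^2,\
\inf_{\nu\in\mathcal C_x}\int v\,d\nu\Big\}\quad\text{for }x\in P,
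\qquad v=g\quad\text{on }\partial\Omega,
\end{equation}
with $\inf\emptyset=+\infty$. This is a monotone scheme. It is the dynamic programming
principle for a controlled martingale on $P$, a discrete analogue of the control problem in
\cite{Gav}. Its accuracy is governed by the largest empty ellipsoid,
\[
d(P)=\max\{\rho:\ \Omega\setminus P\text{ contains an ellipsoid of radius }\rho\}.
\]

\begin{theorem}\label{thm.discrete}
There is $C_0=C_0(n)$ with the following property. Let $P\subset\Omega$ be finite, and
suppose that $\eps=C_0\,d(P)\le1/2$. Then \eqref{discrete} has a unique solution, and its
convex envelope $u_P$ satisfies
\[
\sup_{\overline\Omega}|u_P-u|\le C(n,s)\,\|F\|_{C^s(\R^n)}\,e_s(\eps).
\]
Conversely, there is a paraboloid with Hessian determinant one whose uniform distance to the
convex envelope of any function on $P\cup\partial\Omega$ is at least $d(P)^2/4$.
\end{theorem}

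So for $s>2$ and for every point cloud, the worst error is $d(P)^2$ up to a logarithm. A
Cartesian grid with $N$ nodes has empty slabs, and $d(P)$ is of order $N^{-1/n^2}$. Random
nodes do much better.

\begin{corollary}\label{cor.random}
Let $P$ consist of $N\ge N_0(n)$ independent uniform points of $\Omega$. With probability
at least $1-1/N$, simultaneously for all $f$ and $g$,
\[
\sup_{\overline\Omega}|u_P-u|\le C(n,s)\,\|F\|_{C^s(\R^n)}
\begin{cases}(N^{-1}\log N)^{s/n}&\text{if }s<2,\\
(N^{-1}\log N)^{2/n}\log N&\text{if }s>2.\end{cases}
\]
\end{corollary}

The nodes are chosen before the data and are not adapted to the singularities. Both powers
of $N$ are optimal, see Examples~\ref{ex.hole} and~\ref{ex.holder}.

\begin{remark}
The number $N$ counts interior nodes, and the boundary data are used exactly. Replacing $g$
by a uniform $\eta$-approximation changes $u_P$ by at most $\eta$. We do not know the best
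power of $\log N$ in Corollary~\ref{cor.random}. Our method relies on affine invariance, and
it gives no information on the questions about $p$-harmonic functions recalled in
\cite{BCMR}.
\end{remark}

The idea of the proof is as follows, for $f\equiv1$. Let $L$ be the factor by which an
ellipsoid of radius $\eps$ can be dilated inside $\Omega$. For the ellipsoids that matter,
the remainder in \eqref{AMV} is $O(\eps^2L^{-2})$, however degenerate $u$ may be. On the
other hand, $\Omega$ carries a convex function with logarithmic growth whose average over
every ellipsoid exceeds its central value by $cL^{-2}$. Adding or subtracting $C\eps^2$
times this function absorbs the remainder.

The first fact comes from Caffarelli's estimates in sections \cite{Caf90}. The convex
function is the universal barrier of Nesterov and Nemirovskii \cite{NN}. We estimate its
Hessian as the covariance of a log-concave measure, a point of view used in \cite{BE}.
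Measuring a point set by its empty convex sets is familiar from the theory of
$\eps$-nets \cite{HW} and of random polytopes \cite{BL}.

Section~\ref{sec.prelim} collects the tools that we need. Section~\ref{sec.proof} contains
the proof of a general estimate that includes Theorem~\ref{thm.main}. The examples in
Section~\ref{sec.examples} give the lower bounds. The discrete problem is treated in
Section~\ref{sec.discrete}.

\section{Notation and preliminaries}\label{sec.prelim}

We put $\sigma=\min\{s,2\}$. Unless stated otherwise, $c$ and $C$ are positive constants
that depend only on $n$ and $s$. Ellipsoids are open, and $\lambda E$ is the dilate of $E$
about its center. For a rule $\mu$ on an ellipsoid centered at $x$ we write
\[
\Delta_\mu w=\int w\,d\mu-w(x).
\]
This vanishes when $w$ is affine and is non-negative when $w$ is convex. If $\mu$ is a rule
on $E_\eps(A,x)$ and $q$ is a polynomial of degree at most three, then
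\begin{equation}\label{cubic}
\Delta_\mu q=\frac{\eps^2}{2(n+2)}\trace\big(AD^2q(x)A\big).
\end{equation}

\begin{definition}\label{def.scheme}
A \emph{scheme} with parameters $\eps$ and $\phi$ consists of a relatively closed set
$P\subset\Omega$ and, for each $x\in P$, a family $\mathcal R_x$ of rules on ellipsoids
$E_\eps(A,x)\subset\Omega$. We require that the rules are concentrated on $P$, and that
\begin{enumerate}
\item every ellipsoid of radius $\eps$ contained in $\Omega$ meets $P$;
\item $\mathcal R_x$ contains a rule on every $E_\eps(A,x)\subset\Omega$ with $A\le\phi I$.
\end{enumerate}
A \emph{subsolution} is a convex function $v:\overline\Omega\to\R$ such that $v\le g$ on
$\partial\Omega$ and $\Delta_\mu v\ge c_nF(x)\eps^2$ for all $x\in P$ and
$\mu\in\mathcal R_x$. We denote by $u_\eps$ the supremum of all subsolutions.
\end{definition}

Subsolutions exist, because $\frac12\|F\|_\infty|x|^2$ minus a constant is one. They are
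bounded above by $\max g$, and $u_\eps$ is again a subsolution. Problem \eqref{DPP} is the
case in which $P=\Omega$ and the rules are the uniform measures.

We use John's lemma and the following classical facts, see \cite{Fig,Gut}. Here $G$ is a
bounded open convex set, and $w,w_1,w_2\in C(\overline G)$ are convex.

\noindent1. \emph{Comparison.} If $\det D^2w_1\ge\det D^2w_2$ as measures and $w_1\le w_2$
on $\partial G$, then $w_1\le w_2$ in $G$. The problem $\det D^2w=1$ in $G$, $w=0$ on
$\partial G$, has a solution.

\noindent2. \emph{Aleksandrov's estimate.} If $w=0$ on $\partial G$, then
\[
|w(y)|^n\le C(\diam G)^{n-1}\dist(y,\partial G)\int_G\det D^2w .
\]

\noindent3. \emph{Interior regularity.} Suppose that $G$ lies between concentric balls of
radii $1$ and $n$, and that $w$ is constant on $\partial G$. Let $\det D^2w=F_0^n$, where
$\frac12\le F_0\le\frac32$ and $\|F_0\|_{C^s(G)}\le M$. Then, for $G'\Subset G$, the norm
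$\|w\|_{C^{2+s}(G')}$ is bounded in terms of $n$, $s$, $M$ and $\dist(G',\partial G)$. For
$s<1$ this is Caffarelli's theorem \cite{Caf90}. Schauder theory then gives the other
cases.

Until the end of Section~\ref{sec.proof} we assume that $0\in\Omega$ and
$\|F\|_{C^s(\R^n)}\le1$. Nothing is lost, since multiplying $F$ and $g$ by a positive
constant multiplies $u$ and $u_\eps$ by that constant.

\begin{lemma}\label{lem.convex}
Let $\mu$ be a rule on $E$, and let $w\ge0$ be convex in $E$. Then $w\le2\int w\,d\mu$ on
the closure of $\frac1{n+2}E$.
\end{lemma}

\begin{proof}
We may take $E=B_1(0)$. If $|z|\le1/(n+2)$, then $(1+(n+2)z\cdot y)\,d\mu(y)$ is a
probability measure with barycenter $z$, and it is at most $2\mu$. Apply Jensen's
inequality.
\end{proof}

Next we find the scale on which $F$ is comparable to a constant. Suppose $F(x)>0$, and let
$R=F(x)^{1/\sigma}\le1$. If $s>1$, the inequality
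\[
0\le F(x+y)\le F(x)+\nabla F(x)\cdot y+C|y|^\sigma,\qquad |y|=R,
\]
gives $R|\nabla F(x)|\le CF(x)$. For every $s$ it follows that
\begin{equation}\label{glaeser}
\|F(x+R\,\cdot)/F(x)\|_{C^s(B_1)}\le C .
\end{equation}
We fix $\kappa=\kappa(n,s)\in(0,1)$ so small that $\frac12F(x)\le F\le\frac32F(x)$ in
$B_{\kappa R}(x)$, and we define
\[
r(x)=\kappa F(x)^{1/\sigma},\qquad D_x=\Omega\cap B_{r(x)}(x).
\]

\begin{lemma}\label{lem.chart}
Let $x\in\Omega$ with $F(x)>0$, and let $\ell$ be a supporting affine function of $u$ at
$x$. Suppose that $h=\min_{\partial D_x}(u-\ell)$ is positive and is attained at $x+e$.
Then there is an invertible linear map $T$ such that, with $\rho=|\det T|^{1/n}$,
\begin{equation}\label{chart1}
x+T\overline B_1\subset D_x,\qquad |T^{-1}e|\le C,\qquad
cF(x)\rho^2\le h\le CF(x)\rho^2 .
\end{equation}
Moreover, $\tilde u(\xi)=(u-\ell)(x+T\xi)/(F(x)\rho^2)$ satisfies
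\begin{equation}\label{chart2}
\|\tilde u\|_{C^{2+s}(\overline B_1)}\le C,\qquad
cI\le D^2\tilde u\le CI\quad\text{in }\overline B_1 .
\end{equation}
\end{lemma}

\begin{proof}
The set $S=\{y\in D_x:(u-\ell)(y)<h\}$ is open and convex, and $u-\ell=h$ on $\partial S$.
Choose a linear map $T_0$ such that $G=T_0^{-1}(S-x)$ lies between concentric balls of radii
$1$ and $n$. The function
\[
w(\xi)=\frac{(u-\ell)(x+T_0\xi)}{F(x)|\det T_0|^{2/n}}
\]
solves $\det D^2w=F_0^n$ in $G$, where $F_0(\xi)=F(x+T_0\xi)/F(x)$. Since
$S\subset B_{r(x)}(x)$, we have $\|T_0\|\le r(x)$. Hence $\frac12\le F_0\le\frac32$, and
$\|F_0\|_{C^s(G)}\le C$ by \eqref{glaeser}.

The minimum of $w$ is $w(0)=0$. Comparison with paraboloids shows that the boundary value
of $w$ lies between $c$ and $C$. By Aleksandrov's estimate, $\dist(0,\partial G)\ge2c_1$
for a constant $c_1>0$. Interior regularity bounds $w$ in $C^{2+s}(\overline B_{c_1})$, and
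the equation then bounds $D^2w$ from below there. Take $T=c_1T_0$. The bound on $T^{-1}e$
holds because, by convexity, $x+e\in\overline S$.
\end{proof}

In the setting of the lemma, put $t=\eps/\rho$. Let $E=E_\eps(A,y)\subset x+T\overline B_1$
satisfy $T^{-1}(E-y)\subset B_{Ct}$. We expand $\tilde u$ to order two if $s<1$, and to
order three otherwise. The remainder is $O(t^{2+\sigma})$. By \eqref{cubic}, every rule
$\mu$ on $E$ satisfies
\begin{equation}\label{taylor}
\Big|\Delta_\mu u-\frac{\eps^2}{2(n+2)}\trace\big(AD^2u(y)A\big)\Big|
\le CF(x)\eps^2t^\sigma .
\end{equation}

\section{Proof of the main estimate}\label{sec.proof}

In this section we prove the following result, which contains Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.general}
Estimate \eqref{est} holds for every scheme with $0<\eps\le1/2$ and $1\le\phi\le\infty$.
\end{theorem}

For an ellipsoid $E\subset\Omega$ whose center $x$ satisfies $F(x)>0$, we define
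\[
L(E)=\max\{L>0:\ LE\subset D_x\}.
\]
We begin with a mean value inequality whose remainder does not depend on the solution.

\begin{proposition}\label{prop.mv}
Let $\mu$ be a rule on $E=E_\eps(A,x)\subset\Omega$, where $F(x)>0$. Then
\[
\Delta_\mu u\ge c_nF(x)\eps^2\big(1-CL(E)^{-\sigma}\big).
\]
\end{proposition}

\begin{proof}
Write $L=L(E)$. Since $\Delta_\mu u\ge0$, we may assume that $L$ is larger than a constant
of our choice. We may also assume that $\Delta_\mu u\le c_nF(x)\eps^2$. Let $\ell$ support
$u$ at $x$, and consider the convex set
\[
G=\{y\in D_x:\ (u-\ell)(y)\le F(x)\eps^2\}.
\]
Because $2c_n<1$, Lemma~\ref{lem.convex} gives $\frac1{n+2}E\subset G$.

If $G$ contains an ellipsoid of radius $R$, comparison with a paraboloid gives
$\frac14F(x)R^2\le F(x)\eps^2$. By John's lemma, $|G|\le C|E|$. A convex set of this volume
that contains $\frac1{n+2}E$ lies in $C_1E$ for a constant $C_1$.

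Let $y\in\partial D_x$. Then $y\notin LE$. If $L>C_1$, the point $x+(C_1/L)(y-x)$ therefore
belongs to $D_x\setminus G$. By convexity,
\[
h=\min_{\partial D_x}(u-\ell)\ge C_1^{-1}LF(x)\eps^2 .
\]
Thus Lemma~\ref{lem.chart} applies. By \eqref{chart1}, the number $t=\eps/\rho$ satisfies
$t^2\le C/L$, so it is small.

We have $\tilde u\le t^2$ on $T^{-1}(\frac1{n+2}E-x)$. Also
$\tilde u(\xi)\ge c\min\{1,|\xi|^2\}$, by \eqref{chart2} and convexity. Hence
$T^{-1}(E-x)\subset B_{Ct}$. This ellipsoid has the volume of $B_t$, so it contains
$B_{ct}$. Since $|T^{-1}e|\le C$, the point $x+e\in\partial D_x$ belongs to $(C/t)E$.
Therefore $t\le C/L$.

Finally, $\trace(AD^2u(x)A)\ge nF(x)$ by the inequality of the arithmetic and geometric
means. The claim follows from \eqref{taylor}.
\end{proof}

We now construct the function that absorbs this remainder. Let $\delta=\eps^{2n}$, let $H$
be the support function of $\Omega+B_\delta$, and define
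\[
\omega(x)=\Big(\int_{\R^n}\exp\big(x\cdot p-H(p)\big)\,dp\Big)^{-1/n}
=\Big((n-1)!\int_{\partial B_1}\big(H(\theta)-x\cdot\theta\big)^{-n}d\theta\Big)^{-1/n}.
\]
The function $\omega$ is smooth in $\Omega+B_\delta$. It is concave, being a mean of
negative order of positive affine functions. If $E_\rho(A,x)\subset\Omega+B_\delta$, then
$H(p)-x\cdot p\ge\rho|Ap|$, and so
\begin{equation}\label{omega}
\omega(x)\ge c\rho .
\end{equation}
For $x\in\overline\Omega$ we also have $H(p)-x\cdot p\le2|p|$. Hence
$c\delta\le\omega\le C$ in $\overline\Omega$. We set
\[
\Phi(x)=\begin{cases}|x|^2-\omega(x)^{1-s/2}&\text{if }s<2,\\
|x|^2-\log\omega(x)&\text{if }s>2.\end{cases}
\]
Then $\Phi-|x|^2$ is convex, and
\begin{equation}\label{oscPhi}
\eps^\sigma\osc_{\overline\Omega}\Phi\le Ce_s(\eps).
\end{equation}

\begin{lemma}\label{lem.barrier}
Let $x\in\Omega$ satisfy $\dist(x,\partial\Omega)\ge\delta$ and $F(x)>0$. Suppose that
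$D_x$ contains an ellipsoid of radius $\rho$ centered at $x$, and let
$x+e\in\partial D_x$. Then
\[
\Phi(x+\tau e)-\Phi(x)-\tau\nabla\Phi(x)\cdot e\ge c\,\tau^2F(x)\rho^{2-\sigma}
\qquad\text{for }0\le\tau\le1 .
\]
\end{lemma}

\begin{proof}
Observe that $\rho\le r(x)\le1$. If $|e|=r(x)$, the quadratic term of $\Phi$ alone
contributes $\tau^2r(x)^2\ge c\tau^2F(x)\rho^{2-\sigma}$.

Otherwise $x+e\in\partial\Omega$. Let $\theta$ be an outer unit normal at this point. Then
$e\cdot\theta\ge\delta$. Let $y$ be a point of the segment from $x$ to $x+e$. We have
\begin{equation}\label{outside}
(y+3e)\cdot\theta\ge(x+e)\cdot\theta+2\delta>H(\theta).
\end{equation}
Let $p$ be a random vector with density proportional to $\exp(y\cdot p-H(p))$, and put
$Z=e\cdot p$. Differentiation under the integral sign shows that
\[
\varsigma^2:=\operatorname{Var}Z=n\,\big\langle D^2(-\log\omega)(y)e,e\big\rangle .
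\]
The law of $Z$ is log-concave. By Borell's lemma \cite{Bor}, the probability that
$|Z-\mathbb EZ|>\lambda\varsigma$ is at most $C\exp(-c\lambda)$ for all $\lambda>0$. But
\eqref{outside} implies $\mathbb E\exp(3Z)=\infty$. Hence $\varsigma\ge c$. If $s>2$, we
integrate twice along the segment and use $F\le1$.

If $s<2$, put $a=1-s/2$. Since $\omega$ is concave,
\[
D^2(-\omega^a)=a\omega^a\Big(-\frac{D^2\omega}{\omega}
+(1-a)\frac{\nabla\omega\otimes\nabla\omega}{\omega^2}\Big)
\ge a(1-a)\,\omega^aD^2(-\log\omega).
\]
On the first half of the segment, concavity and \eqref{omega} give
$\omega\ge\omega(x)/2\ge c\rho$. There
$\langle D^2\Phi\,e,e\rangle\ge c\rho^a\ge cF(x)\rho^{2-s}$, and we integrate as before.
\end{proof}

\begin{lemma}\label{lem.gain}
Let $\mu$ be a rule on $E=E_\eps(A,x)\subset\Omega$, where $F(x)>0$. Then
\[
\eps^\sigma\Delta_\mu\Phi\ge cF(x)\eps^2\min\{1,L(E)^{-\sigma}\}.
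\]
\end{lemma}

\begin{proof}
Write $L=L(E)$. If $L<1$, the longest semiaxis $b$ of $E$ exceeds $r(x)$. Also $b\ge\eps$.
The quadratic term of $\Phi$ gives
$\Delta_\mu\Phi\ge cb^2\ge c\,r(x)^\sigma\eps^{2-\sigma}$, as required.

Suppose $L\ge1$. The semiaxes of $E$ are at most $1$ and their product is $\eps^n$. Hence
$\dist(x,\partial\Omega)\ge\eps^n\ge\delta$. By the definition of $L$, there is a point
$x+e\in\partial(LE)\cap\partial D_x$. Apply Lemma~\ref{lem.convex} to $\Phi$ minus its
tangent plane at $x$. Then apply Lemma~\ref{lem.barrier} with $\rho=L\eps$ and
$\tau=1/((n+2)L)$. We obtain
$\Delta_\mu\Phi\ge cL^{-2}F(x)(L\eps)^{2-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Let $K=K(n,s)$ be a large constant. In Steps 1 to 4, the constants $c$ and $C$ do not
depend on $K$.

\smallskip\noindent\emph{Step 1. The lower bound.}
The function $w=u+K\eps^\sigma(\Phi-\max_{\overline\Omega}\Phi)$ is convex, and $w\le g$ on
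$\partial\Omega$. Let $\mu\in\mathcal R_x$ be a rule on $E$. If $F(x)=0$, then
$\Delta_\mu w\ge0$ is all that is needed. If $F(x)>0$, then Proposition~\ref{prop.mv} and
Lemma~\ref{lem.gain} give, with $L=L(E)$,
\[
\Delta_\mu w\ge c_nF(x)\eps^2\Big((1-CL^{-\sigma})_++cK\min\{1,L^{-\sigma}\}\Big)
\ge c_nF(x)\eps^2 .
\]
So $w$ is a subsolution. By \eqref{oscPhi}, $u_\eps\ge u-CKe_s(\eps)$.

\smallskip\noindent\emph{Step 2. Reduction of the upper bound to an interior maximum.}
Let $v$ be a subsolution. Let $w_0$ solve $\det D^2w_0=1$ in $\Omega$ with zero boundary
values. Since $f\le1$, comparison gives $l+w_0\le u$ for every affine function $l\le v$.
Hence $v-u\le-w_0$ in $\Omega$. By Aleksandrov's estimate,
\begin{equation}\label{layer}
v-u\le C_2\eps^2\qquad\text{where }\dist(\cdot,\partial\Omega)\le\delta .
\end{equation}
Define
\[
\Psi=K\big(\eps^\sigma\Phi+\phi^{-2}|x|^2\big),\qquad
m=\sup_{\overline\Omega}(v-u+\Psi).
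\]
We claim that $m\le C_2\eps^2+\max\Psi$. This gives $v-u\le C_2\eps^2+\osc\Psi$, which by
\eqref{oscPhi} completes the proof.

Suppose that the claim is false. By \eqref{layer} and the continuity of $v$ in $\Omega$,
the supremum is attained at a point $z$ with $\dist(z,\partial\Omega)>\delta$.

\smallskip\noindent\emph{Step 3. The solution is regular near $z$.}
Let $\ell$ be the sum of a supporting affine function of $v-m$ at $z$ and the tangent plane
of $\Psi$ at $z$. Then $\ell(z)=u(z)$, and for $y\in\overline\Omega$,
\begin{equation}\label{contact}
\begin{split}
(u-\ell)(y)&\ge(v+\Psi-m-\ell)(y)\\
&\ge\Psi(y)-\Psi(z)-\nabla\Psi(z)\cdot(y-z)\ge K(\eps^\sigma+\phi^{-2})|y-z|^2 .
\end{split}
\end{equation}
For small $\eta$, the image of $B_\eta(z)$ under the subdifferential of $u$ thus contains a
ball of radius $K\eps^\sigma\eta$. Hence $F(z)>0$. Moreover
$h=\min_{\partial D_z}(u-\ell)>0$. Let $e$, $T$, $\rho$ and $\tilde u$ be given by
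Lemma~\ref{lem.chart} at $z$, and put
\[
Q=z+T\overline B_1,\qquad t=\eps/\rho .
\]
We evaluate \eqref{contact} at $z+e$ and apply Lemma~\ref{lem.barrier} with $\tau=1$. This
gives $CF(z)\rho^2\ge h\ge cK\eps^\sigma F(z)\rho^{2-\sigma}$. So $t^\sigma\le C/K$, and $t$
is as small as we wish.

Inequality \eqref{contact} also gives $D^2u(z)\ge2K\phi^{-2}I$. By \eqref{chart2}, the
Hessians of $u$ at any two points of $Q$ are comparable. Therefore
\begin{equation}\label{hess}
D^2u\ge cK\phi^{-2}I\qquad\text{in }Q .
\end{equation}

\smallskip\noindent\emph{Step 4. A contradiction at a nearby node.}
The point $z$ need not belong to $P$. For a constant $\Lambda$, consider
\[
W(y)=(v-u+\Psi)(y)-\Lambda F(z)\eps^2\,|T^{-1}(y-z)|^2 .
\]
The ellipsoid $z+TB_t$ has radius $\eps$, so it contains a point $y_0\in P$. By
\eqref{contact} and \eqref{chart2},
\[
W(y_0)\ge m-(u-\ell)(y_0)-\Lambda F(z)\eps^2t^2\ge m-(C+\Lambda t^2)F(z)\eps^2 .
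\]
On the other hand, $W\le m-\frac14\Lambda F(z)\eps^2$ outside $z+TB_{1/2}$. We may assume
$t\le1/4$, and we fix $\Lambda=\Lambda(n,s)$ large. Then the maximum of $W$ over the compact
set $P\cap Q$ is attained at a point $x\in z+TB_{1/2}$. Note that
$\frac12F(z)\le F(x)\le\frac32F(z)$.

Let $A=F(x)^{1/2}(D^2u(x))^{-1/2}$ and $E=E_\eps(A,x)$. Then $\det A=1$ and
$\trace(AD^2u(x)A)=nF(x)$. By \eqref{chart2},
\begin{equation}\label{round}
B_{ct}\subset T^{-1}(E-x)\subset B_{Ct}.
\end{equation}
For large $K$ it follows that $E\subset Q$, and \eqref{hess} gives $A\le\phi I$. So
$\mathcal R_x$ contains a rule $\mu$ on $E$. It is concentrated on $P\cap Q$, and hence
$\Delta_\mu W\le0$.

We check that $L(E)\le C/t$, using \eqref{round} and $|T^{-1}e|\le C$. If
$z+e\in\partial\Omega$, then $(C/t)E$ contains $z+e$, which is not in $D_x$. Otherwise
$|e|=r(z)\ge c\,r(x)$, and $(C/t)E$ contains a point at distance $r(x)$ from $x$. This point
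is not in $D_x$ either.

We now use the subsolution property for $v$, estimate \eqref{taylor} for $u$,
Lemma~\ref{lem.gain} for $\Psi$, and \eqref{round} for the last term of $W$. The result is
\[
0\ge\Delta_\mu W\ge c_nF(x)\eps^2-\big(c_nF(x)\eps^2+CF(z)\eps^2t^\sigma\big)
+cKF(z)\eps^2t^\sigma-C\Lambda F(z)\eps^2t^2 .
\]
Since $t^2\le t^\sigma$, the right-hand side is positive for large $K$. This contradiction
proves the claim.
\end{proof}

\begin{remark}\label{rem.exposed}
Let $u_\eps$ be defined by \eqref{DPP}. Suppose that a supporting affine function $\ell$
agrees with $u_\eps$ at $x\in\Omega$ and at no other point of $\Omega$. Then
\[
u_\eps(x)=\inf\Big\{\fint_{E_\eps(A,x)}u_\eps:\ A\le\phi I,\
E_\eps(A,x)\subset\Omega\Big\}-c_nF(x)\eps^2 .
\]
Indeed, the admissible pairs $(A,x)$ form a compact set, so the right-hand side is lower
semicontinuous in $x$. If it exceeded $u_\eps(x)$, then $\max\{u_\eps,\ell+\eta\}$ would be
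a larger subsolution for small $\eta>0$.
\end{remark}

\section{Examples}\label{sec.examples}

The first example proves Theorem~\ref{thm.log}, after a dilation that makes the diameter at
most one. It uses a self-similar solution, for which every dyadic scale contributes an error
of order $\eps^2$. We write $x=(x_1,x_2,x'')$, and $x''$ is absent when $n=2$.

\begin{example}\label{ex.log}
Let $\Omega=\{0<x_1<1,\ |x_2|<x_1,\ |x''|<1\}$, and let $g$ be the trace of
\[
U(x)=\frac{x_2^2}{2x_1}+\frac{x_1^3}{6}+\frac{|x''|^2}{2}.
\]
Then $U$ solves \eqref{MA} with $f\equiv1$. At $x_0=e_1/(8n)$, the function defined by
\eqref{DPP} satisfies $u_\eps(x_0)-U(x_0)\ge c\eps^2\log(1/\eps)$ for small $\eps$.
\end{example}

The function $U$ is convex with $\det D^2U=1$ in $\{x_1>0\}$, and it is Lipschitz in
$\Omega$. Let $E=E_\eps(A,x)$ have closure in $\{x_1>0\}$, and write $\Delta_E$ for
$\Delta_\mu$ with $\mu$ uniform on $E$. Green's formula for $V(\xi)=U(x+A\xi)$ gives
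\begin{equation}\label{green}
\Delta_EU-c_n\eps^2=\int_{B_\eps}\Gamma(\xi)\,\big(\Delta V(\xi)-n\big)\,d\xi\ge0 .
\end{equation}
Here $\Gamma\ge0$ is a radial kernel with $\Gamma\ge c\eps^{2-n}$ in $B_{\eps/2}$, and
$\Delta V\ge n$ because $\det D^2V=1$. We claim that there are constants $M\ge1$ and
$0<c_1\le1$ such that
\begin{equation}\label{defect}
\Delta_EU-c_n\eps^2\ge c_1\eps^2\,\Delta_E(-\log y_1)
\qquad\text{if }x_1^3\ge M\eps^2 .
\end{equation}

The maps $y\mapsto(\lambda y_1,\lambda^2y_2+ay_1,\lambda^{3/2}y''+a'')$ multiply $U$ by
$\lambda^3$, up to an affine function. They multiply radii of ellipsoids by
$\lambda^{3/2}$. So we may assume that $x=e_1$ and $\eps^2\le1/M$. Let $b$ be the longest
semiaxis of $E$. Since $|y_1-1|\le\min\{1,b\}$ in $E$,
\[
\Delta_E(-\log y_1)\le C\min\{1,b^2\}.
\]
Since $D^2U(e_1)=I$, Lemma~\ref{lem.convex} gives $\Delta_EU\ge c\min\{1,b^2\}$. If $M_1$
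and $M$ are large and $b\ge M_1\eps$, this is at least $\eps^2$, and \eqref{defect} follows.

Now let $b\le M_1\eps$, and take $M\ge4M_1^2$. Then $A$, $A^{-1}$ and $D^2V$ are bounded.
In terms of the eigenvalues $\lambda_i$ of $D^2V$, and with $y=e_1+A\xi$,
\[
\Delta V-n=\sum_i(\lambda_i-1-\log\lambda_i)\ge c|D^2V-I|^2
\ge c\big|U_{22}(y)-(A^{-2})_{22}\big|^2 .
\]
Here $U_{22}=1/y_1$, and its variance over $\frac12E$ is at least $c\eps^2$. So
\eqref{green} is at least $c\eps^4$. This proves \eqref{defect}.

Put $\tau=2(M\eps^2)^{1/3}$. Let $\psi$ be the logarithm on $[\tau,\infty)$, continued to
the left by its tangent line, and set
\[
v_0=U+c_1\eps^2\psi(x_1).
\]
This function is convex, since $x_1+c_1\eps^2\psi''(x_1)\ge0$. It satisfies
$\Delta_Ev_0\ge c_n\eps^2$ for every $E$ as above. If $x_1\le\tau/2$, this follows from
\eqref{green}, because $\psi(y_1)$ is affine on $E$. If $x_1>\tau/2$, it follows from
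\eqref{defect}, because $\psi-\log$ is convex.

It remains to adjust the boundary values. Let $\eta=\frac12c_1\eps^2\log(1/\eps)$, so that
$\eta=o(\tau)$, and define
\[
v(x)=v_0\big(x_1+\eta,\ e^{(n-2)\eta}x_2,\ e^{-\eta}x''\big)+\eta\big(\tfrac14-nx_1\big).
\]
The change of variables is affine and preserves volume. Hence $v$ is convex and satisfies
\eqref{DPP}. Uniformly in $\Omega$,
\[
\frac{v-U}{\eta}=\frac14-\frac{x_2^2}{2x_1(x_1+\eta)}-|x''|^2
+\Big[\frac{(n-2)x_2^2}{x_1+\eta}+\frac{x_1^2}{2}-nx_1\Big]
+\frac{2\psi(x_1+\eta)}{\log(1/\eps)}+O(\eta).
\]
The bracket is at most $-x_1$. The term containing $\psi$ is at most $o(1)$ everywhere, and
at most $-\frac43+o(1)$ for $x_1\le\tau$. So for small $\eps$ the right-hand side is
negative in each of the cases $x_1\le\tau$, $|x_2|=x_1\ge\tau$, $x_1=1$ and $|x''|=1$. Thus
$v\le g$ on $\partial\Omega$, and $u_\eps\ge v$. At $x_0$ the right-hand side is at least
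$\frac18-o(1)$, which proves the assertion.

\medskip

The next example is the converse part of Theorem~\ref{thm.discrete}. Every set of $N$ points
has $d(P)\ge c(\Omega)N^{-1/n}$. So the example also shows that the exponent $2/n$ in
Corollary~\ref{cor.random} cannot be improved by another choice of nodes or of nodal values.

\begin{example}\label{ex.hole}
Let $E_d(A,z)\subset\Omega\setminus P$ and $u(y)=\frac12|A^{-1}(y-z)|^2$. If $v$ is the
convex envelope of a function on $P\cup\partial\Omega$, then $\sup|u-v|\ge d^2/4$.
\end{example}

Let $\eta=\sup|u-v|$. On $P\cup\partial\Omega$ we have $v\ge u-\eta\ge d^2/2-\eta$. Since
$v$ is an envelope, this bound holds in all of $\Omega$. At $z$ it gives
$\eta\ge d^2/2-\eta$.

\begin{example}\label{ex.holder}
For every set $P\subset\Omega$ of $N$ points there are $F_0$ and $F_1$, bounded by $C$ in
$C^s(\R^n)$ and equal on $P$, whose solutions with $g=|x|^2/2$ differ by at least
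$c(\Omega,s)N^{-s/n}$. Hence no method that evaluates $f$ at $N$ points has a better rate.
\end{example}

Fix a ball $B\Subset\Omega$. It contains $N$ disjoint balls $B_\varrho(x_j)$ that avoid
$P$, with $\varrho=c(\Omega)N^{-1/n}$. Let $\chi\ge0$ be a non-zero smooth function with
compact support in $B_1$. Take $F_0=1$ and
$F_1=1+\varrho^s\sum_j\chi((x-x_j)/\varrho)$. The corresponding solutions satisfy
$u_0=|x|^2/2$ and, by the inequality of the arithmetic and geometric means,
$\Delta(u_1-u_0)\ge n(F_1-1)$ as distributions. Testing with a fixed cutoff function equal
to one on $B$ gives $\sup|u_1-u_0|\ge c(\Omega,s)\varrho^s$.

\section{The discrete problem}\label{sec.discrete}

To apply Theorem~\ref{thm.general} to a finite set, we need rules concentrated on it. The
following argument is standard in the theory of positive cubature, compare \cite{Wil}.

\begin{lemma}\label{lem.rule}
There is $\theta=\theta(n)\in(0,1)$ with the following property. Let $E$ be an ellipsoid of
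radius $\eps$, and suppose that $P$ meets every ellipsoid of radius $\theta\eps$ contained
in $E$. Then there is a rule on $E$ concentrated on at most $\binom{n+3}{3}$ points of $P$.
\end{lemma}

\begin{proof}
By affine invariance we may take $E=B_1(0)$. Let $X(y)$ be the vector of all monomials of
degrees one, two and three. By Carath\'eodory's theorem, it is enough to show that
$\fint_{B_1}X$ lies in the convex hull of $X(P\cap B_1)$.

If it does not, separation gives a polynomial $q$ of degree at most three with
$\fint_{B_1}q=0$, $\sup_{B_1}|q|=1$ and $q\le0$ on $P\cap B_1$. The polynomials with the
first two properties form a compact set. So $\sup_{B_1}q\ge c$ and $|\nabla q|\le C$ in
$B_1$. Then $q>0$ on a ball of radius $\theta(n)$ inside $B_1$. This ball meets $P$, which
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.discrete}]
Take $C_0=2/\theta$. Every ellipsoid in $\Omega$ of radius at least $\theta\eps=2d(P)$ meets
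$P$. By Lemma~\ref{lem.rule}, the families $\mathcal R_x$ in \eqref{discrete} form a scheme
with $\phi=\infty$. In view of Theorem~\ref{thm.general} and Example~\ref{ex.hole}, it
remains to identify $u_\eps$ with $u_P$.

Suppose that $v$ equals $g$ on $\partial\Omega$ and satisfies \eqref{discrete} with $\le$
on $P$. The inequalities for $\mathcal C_x$ say that the convex envelope of $v$ agrees with
$v$ on $P$. This envelope is therefore a subsolution, and $v\le u_\eps$ on $P$.

Let $v_*$ equal $u_\eps$ on $P$ and $g$ on $\partial\Omega$. It satisfies \eqref{discrete}
with $\le$, and we have just seen that it is the largest such function. Its convex envelope
is a subsolution that lies above $u_\eps$, so it equals $u_\eps$. If the inequality for
$v_*$ were strict at a node, we could raise the value at that node slightly and keep all the
inequalities. Hence $v_*$ solves \eqref{discrete}.

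Finally, let $v$ be any solution, and let $\eta>0$. Suppose that $v_*-v+\eta|y|^2$ attains
its maximum over $P\cup\partial\Omega$ at $x\in P$. For every
$\mu\in\mathcal R_x\cup\mathcal C_x$,
\[
\int v\,d\mu-v(x)\ge\int v_*\,d\mu-v_*(x)+\eta\int|y-x|^2\,d\mu .
\]
The last integral has a positive lower bound that does not depend on $\mu$. So $v$ and
$v_*$ cannot both satisfy \eqref{discrete} at $x$. The maximum is therefore attained on
$\partial\Omega$. Letting $\eta\to0$ gives $v_*\le v$, and hence $v=v_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.random}]
Ellipsoids are positivity sets of quadratic polynomials. Their Vapnik--Chervonenkis
dimension is thus bounded in terms of $n$. By the $\eps$-net theorem \cite{HW}, with
probability at least $1-1/N$ the sample meets every ellipsoid $E\subset\Omega$ with
$|E|\ge C(n)|\Omega|N^{-1}\log N$. On this event $d(P)\le C(N^{-1}\log N)^{1/n}$. The event
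does not depend on $f$ or $g$, and Theorem~\ref{thm.discrete} applies.
\end{proof}

\begin{remark}
Finitely many rules are enough. In Step 4 of the proof of Theorem~\ref{thm.general}, we may
replace $A$ by any $A'$ with $\det A'=1$ and $\|A^{-1}A'\|\le1+\eps$. Indeed,
\[
\trace\big(A'D^2u(x)A'\big)=F(x)\trace\big(A'A^{-2}A'\big)\le(n+C\eps^2)F(x),
\]
and $\eps\le t$. So the estimate still holds when each node uses a number of rules that is
polynomial in $1/\eps$, each with at most $\binom{n+3}{3}$ points.
\end{remark}

\end{document}
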